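# Partial match queries in random quadtrees of any dimension: a strong limit theorem and its exact error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_n(x)$ be the number of nodes visited by a partial match query in a quadtree on $n$ uniform points of $[0,1]^d$, when $s$ coordinates are specified and equal to $x$. For all $1\le s<d$ we prove that $n^{-\beta}C_n$ converges uniformly, almost surely and with all moments, to a continuous random field. A limit process was known only for $d=2$, where almost sure uniform convergence was a question of Curien. We also find the exact order of the uniform error. For $d\le 69$ it is asymptotic to a positive random multiple of $n^\alpha$, where $\alpha$ is the exponent of queries on the boundary of the cube ($\alpha=\sqrt2-1$ in the plane). From $d=70$ on, oscillating terms may come first. The limit theorem and its expansion extend to $k$-d trees.

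## 1. Introduction

A partial match query asks for the records of a multidimensional database that have prescribed values in some fields, the other fields being free. In a quadtree [11] or a $k$-d tree [1], such a query must follow several branches at once, and its cost is a power of the number of records. We describe the costs of all queries simultaneously, in every dimension.

**Quadtrees and partial match.** Let $X_1,X_2,\dots$ be independent uniform points of $[0,1]^d$. The root of the quadtree has the cell $[0,1]^d$. When a point falls in a cell that has not yet been split, it is stored at the corresponding node. The $d$ axis-parallel hyperplanes through the point then split the cell into the cells of $2^d$ children. Sides of cells are intervals $[l,r)$, closed when $r=1$.

Write $d=s+m$ with $s,m\ge1$. For $x\in[0,1]^s$, the cost $C_n(x)$ is the number of nodes that store one of $X_1,\dots,X_n$ and whose cell meets $\{x\}\times[0,1]^m$.

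**Analysis of partial match retrieval.** For a uniformly random query, the mean cost is asymptotic to a multiple of $n^\beta$, with $\beta$ defined below. This is due to Flajolet and Puech [13] for $k$-d trees and to Flajolet, Gonnet, Puech and Robson [12] for quadtrees. Chern and Hwang [6] found the constant for quadtrees in all dimensions.

Fixed queries are well understood in the plane. Curien and Joseph [8] obtained the asymptotic mean of $C_n(x)$, and a limit theorem at $x=0$, where the cost has the smaller order $n^{\sqrt2-1}$. Broutin, Neininger and Sulzbach [3] proved that $n^{-\beta}C_n$ converges in distribution to a continuous process. Curien [7] upgraded this to uniform convergence in probability and to almost sure convergence at each fixed $x$. He asked whether the uniform convergence holds almost surely. Broutin and Sulzbach [4] extended uniform convergence in probability and in moments to planar range queries.

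For $d\ge3$, the analogues of the results of [3] are recorded as unknown in [4]. Duch, Lau and Martínez [9, 10] found the shape of the mean cost of a fixed query, for quadtrees under the assumption that the rescaled mean converges. The subtrees met by a query are dependent through its position. For this reason the limit laws of [16] concern an idealized model, and the recent limit theorem of Holmgren, Ischebeck and Janson [14] does not cover partial match.

We prove the limit theorem for all $d$ and $s$, in the almost sure uniform sense, and we identify its error. The error is created by queries that graze an early cut: such a query runs along the boundary of many cells at once.

## 2. Main results and implications

We write $\|f\|$ for the supremum norm, and $\|f\|_p=\mathbf E[\|f\|^p]^{1/p}$ for a random function or variable. Let

$$\lambda(z)=\frac{2^d}{(z+1)^m(z+2)^s},\qquad \lambda_*(z)=\frac{2^{d-1}}{(z+1)^{m+1}(z+2)^{s-1}},$$

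and define $\beta,\alpha\in(0,1)$ by $\lambda(\beta)=\lambda_*(\alpha)=1$. Then

$$\beta/2<\alpha<\beta. \tag{1}$$

Indeed $\lambda_*(\beta)=(\beta+2)/(2\beta+2)<1$, while $2^{d-1}=(1+\beta)^m(1+\beta/2)(2+\beta)^{s-1}$ shows that $\lambda_*(\beta/2)>1$. Set

$$\eta(y)=\sqrt{y(1-y)},\qquad H(x)=\prod_{j\le s}\eta(x_j),\qquad B(z)=\int_0^1\eta^z=\frac{\Gamma(z/2+1)^2}{\Gamma(z+2)}.$$

The equation $\lambda(z)=1$ has $d$ roots. They are simple, because the critical points of $1/\lambda$ lie in $[-2,-1]$, where $|1/\lambda|<1$. All roots other than $\beta$ have real part less than $\beta$. Let $\Sigma$ be the set of roots with $\Re z\ge\alpha$. For $z\in\Sigma$ put

$$K_z=\frac{2^s}{z\,\Gamma(z+1)^m\,\Gamma(z+2)^s\,B(z)^s}\prod_{w\ne z}\frac{\Gamma(z-w)}{\Gamma(1-w)}, \tag{2}$$

the product being over the other roots. This number is finite and nonzero, and $K:=K_\beta$ is positive. Let $K_*>0$ be given by (2) with $(z,m,s,\lambda)$ replaced by $(\alpha,m+1,s-1,\lambda_*)$.

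**Theorem 1.** *For all $1\le s<d$ there is a continuous random function $Z$ on $[0,1]^s$ such that*

$$\big\|n^{-\beta}C_n-KZ\big\|\to0$$

*almost surely and in $L^p$ for every $p<\infty$.*

The case $d=2$ answers Curien's question. Theorem 1 is a consequence of the following expansion.

**Theorem 2.** *There are continuous complex random functions $Z_z$, $z\in\Sigma$, with $Z_\beta=Z$ and $\|Z_z\|_p<\infty$ for all $p$, and an almost surely positive random variable $\Lambda$, such that*

$$n^{-\alpha}\Big\|C_n-\sum_{z\in\Sigma}K_z\,n^zZ_z\Big\|\to K_*\Lambda$$

*almost surely and in $L^p$ for every $p<\infty$.*

The variable $\Lambda$ is defined in (5). In the plane, Theorem 2 reads

$$n^{1-\sqrt2}\,\big\|C_n-Kn^\beta Z\big\|\to\frac{\Gamma(2\sqrt2)}{\sqrt2\,\Gamma(\sqrt2)^3}\,\Lambda .$$

In general, the rate in Theorem 1 is as follows.

**Theorem 3.** *Let $\rho$ be the largest of $\alpha$ and the real parts of the elements of $\Sigma\setminus\{\beta\}$. Almost surely,*

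$$0<\liminf_{n\to\infty} n^{-\rho}\|C_n-Kn^\beta Z\|\le\limsup_{n\to\infty} n^{-\rho}\|C_n-Kn^\beta Z\|<\infty,$$

*and $\|C_n-Kn^\beta Z\|_p$ has exact order $n^\rho$ for every $p\ge1$. If $d\le69$, then $\Sigma=\{\beta\}$ for every $s$. If $d\ge70$ and $s=1$, then $\rho>\alpha$.*

**Proposition 4.** *The law of $Z$ is the only continuous solution of the fixed-point equation (4) below, with $k=1$ and $z=\beta$, that has mean $H^\beta$ and $\|Z\|_2<\infty$. There is a random variable $\Psi$ with mean one such that $Z(x)\stackrel d=H(x)^\beta\Psi$ for all $x$. With $a=2/(2\beta+1)$,*

$$\mathbf E[\Psi^2]=\frac{(a+2B(2\beta))^m-a^m}{(\beta+1)^s-a^m}.$$

These results give the mean, without the assumption made in [10], as well as the variance and the cost of the worst query.

**Corollary 5.** *Uniformly in $x$,*

$$\mathbf E[C_n(x)]=KH(x)^\beta n^\beta+O(n^\rho),\qquad n^{-2\beta}\operatorname{Var}(C_n(x))\to K^2H(x)^{2\beta}\operatorname{Var}(\Psi).$$

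*Moreover $\max_xC_n(x)=Kn^\beta\|Z\|+O(n^\rho)$, almost surely and in every $L^p$.*

**Plan of the paper.** Section 3 proves Theorem 2 from two ingredients: the construction of the limit processes (Section 4) and a uniform expansion of the mean (Section 5). Section 6 proves Theorem 3 and Proposition 4, and Section 7 treats $k$-d trees. Two geometric estimates are in the Appendix.

## 3. The recursive decomposition

### 3.1. Overview of the method

We condition on the first $k\approx\delta\log_2 n$ levels of the tree. The fluctuations below level $k$ are uniformly $o(n^\alpha)$, so the error is a sum of errors of means over the cells at level $k$. Only the cells grazed by the query contribute to this sum.

Several ideas come from earlier work. The martingale $Z_{\beta,k}$ below is that of [3] when $d=2$, and the face martingales generalize one in [8]. Conditioning at an intermediate stage is used in [2, 7]. Complex roots of a characteristic equation cause phase changes in [5, 15].

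**Notation.** Nodes are words over $\{0,1\}^d$. Node $v$ has depth $|v|$ and a cell of volume $q_v$. Let $\mathbb T_k(x)$ be the set of the $2^{mk}$ nodes of depth $k$ whose cells meet the query. For such a node, $x_v\in[0,1]^s$ is the position of $x$ relative to the cell. We put

$$H_j(x)=\prod_{i\le s,\ i\ne j}\eta(x_i),\qquad S_k(\sigma,x)=\sum_{v\in\mathbb T_k(x)}q_v^\sigma .$$

Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $d$, $s$ and fixed parameters such as $p$, but never on $k$, $t$ or $x$.

Let the points arrive at the jump times $\tau_n$ of an independent unit Poisson process $(N_t)$. Put $P_t=C_{N_t}$ and $\mu(t,x)=\mathbf E[P_t(x)]$. The cell of $v$ appears at a time $b_v$ and is split after a further time $E_v/q_v$, at relative position $U_v$. The $E_v$ are standard exponential, the $U_v$ are uniform, and all are independent. Let $\mathcal F_k$ be generated by the $(E_v,U_v)$ with $|v|<k$. A superscript $v$ denotes the copy of an object built from the variables of the subtree at $v$.

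The function $\mu$ is nondecreasing and $1$-Lipschitz in $t$. Also $P_t(x)=P_t(x')$ unless some point has a $j$th coordinate between $x_j$ and $x'_j$ for some $j$. Hence

$$|\mu(t,x)-\mu(t,x')|\le s\,t(1+t)\,|x-x'|_\infty. \tag{3}$$

We use the Marcinkiewicz–Zygmund inequality in the form $\|\sum_i\xi_i\|_p\lesssim(\sum_i\|\xi_i\|_p^2)^{1/2}$, for independent centered $\xi_i$ and $p\ge2$.

**The two ingredients.** For $z\in\Sigma$, and for $x$ on a face $\{x_j=\iota\}$ with $\iota\in\{0,1\}$ in the second formula, let

$$Z_{z,k}(x)=\sum_{v\in\mathbb T_k(x)}(q_vH(x_v))^z,\qquad W_k^{j,\iota}(x)=\sum_{v\in\mathbb T_k(x)}(q_vH_j(x_v))^\alpha .$$

**Proposition 6.** *These sequences converge uniformly, almost surely and in every $L^p$, to continuous limits $Z_z$ and $W^{j,\iota}$. We have $\mathbf E[Z_z]=H^z$ and $\|W^{j,\iota}\|>0$ almost surely, and $\sup_k\|W^{j,\iota}_k\|$ has all moments. For each $p$ there is $c>0$ such that the modulus of continuity of $Z_z$ at scale $\xi$ is $O(\xi^c)$ in $L^p$.*

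By construction,

$$Z_z(x)=\sum_{v\in\mathbb T_k(x)}q_v^z\,Z_z^v(x_v). \tag{4}$$

Define $R(t,x)=\mu(t,x)-\sum_{z\in\Sigma}K_z(tH(x))^z$.

**Proposition 7.** *There are $\varepsilon\in(0,\alpha)$ and a continuous function $\tilde R(t,y)=t^\alpha r(t,y)$ on $[0,\infty)\times[0,1]$ such that, for all $t>0$ and all $x$,*

$$R(t,x)=\sum_{j\le s}\tilde R\big(tH_j(x),x_j\big)+O(t^{\alpha-\varepsilon}).$$

*Moreover:*

1. $|r(t,y)|\lesssim\min\{1,\ t^{-\varepsilon}/\eta(y)\}$;
2. *as $t\to\infty$, $r(t,0)=r(t,1)\to K_*$ and $\limsup\|r(t,\cdot)\|\le K_*$.*

**The variable $\Lambda$.** An *edge* in direction $j\le s$ is a pair $e=(c_e,\pm)$, where $c_e$ is the $j$th coordinate of a data point, or one of the pairs $(0,+)$ and $(1,-)$. A cell *leans on* $(c,+)$ if its $j$th side has left end $c$, and on $(c,-)$ if that side has right end $c$. The depth of $e$ is the least depth of a cell leaning on it. Let

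$$Y_{e,k}(x)=\sum_v(q_vH_j(x_v))^\alpha,$$

summed over the cells of depth $k$ that lean on $e$ and whose $i$th side contains $x_i$ for all $i\le s$, $i\ne j$. This function does not depend on $x_j$.

For $k$ at least the depth of $e$, the function $Y_{e,k}$ is a sum of at most $2^d$ rescaled face martingales. They are attached to nodes $w$ at the depth of $e$, and each is bounded by

$$\Lambda_w=q_w^\alpha\max_{j,\iota}\sup_l\|(W_l^{j,\iota})^w\|.$$

If $p\alpha>1$, then $\sum_w\mathbf E[\Lambda_w^p]\lesssim\sum_l(2/(p\alpha+1))^{dl}<\infty$. So $\Lambda^\circ=\sup_w\Lambda_w$ has all moments, and $\Lambda_w\to0$ as $|w|\to\infty$. It follows that, almost surely, $Y_{e,k}\to Y_e$ uniformly in $e$ and $x$, and the family $(Y_e)$ is equicontinuous. We set

$$\Lambda=\sup_{e_1,\dots,e_s}\ \sum_{j\le s}Y_{e_j}(c_{e_1},\dots,c_{e_s}), \tag{5}$$

where $e_j$ ranges over the edges in direction $j$.

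The edges are dense and the $Y_e$ are continuous and nonnegative. Therefore, for any $I\subset\{1,\dots,s\}$,

$$\sum_{j\in I}Y_{e_j}(x)\le\Lambda\qquad\text{whenever }x_j=c_{e_j}\text{ for all }j\in I. \tag{6}$$

In particular $0<\|W^{1,0}\|\le\Lambda\lesssim\Lambda^\circ$.

### 3.2. The strong limit theorem: Proof of Theorem 2

Let $F_t=P_t-\sum_{z\in\Sigma}K_zt^zZ_z$. This is a real function with mean $R(t,\cdot)$. Write $F_t=G_{k,t}+M_{k,t}+D_{k,t}$, where

$$G_{k,t}(x)=\sum_{v\in\mathbb T_k(x)}R(tq_v,x_v),\qquad M_{k,t}(x)=\sum_{v\in\mathbb T_k(x)}\big(F^v_{tq_v}(x_v)-R(tq_v,x_v)\big).$$

By (4), $D_{k,t}(x)=P_t(x)-\sum_{v\in\mathbb T_k(x)}P^v_{tq_v}(x_v)$. The true contribution of the subtree at $v$ to $P_t(x)$ is $P^v_{q_v(t-b_v)_+}(x_v)$. Thus $\|D_{k,t}\|$ is at most $2^{dk}$ plus a variable that, given $\mathcal F_k$, is Poisson with mean at most $\sum_{|v|=k}q_vb_v=\sum_{|u|<k}E_u$. Hence

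$$\|D_{k,t}\|_p\lesssim2^{dk}. \tag{7}$$

**Lemma 8.** *For every $p\ge2$,*

$$\|M_{k,t}(x)\|_p\lesssim 2^{mk/2}+t^\alpha\|S_k(2\alpha,x)\|_{p/2}^{1/2}.$$

*Proof.* Let $\nu(t)=\sup_{u\le t,\,x}(1+u)^{-\alpha}\|F_u(x)\|_p$, which is finite. Given $\mathcal F_k$, the summands of $M_{k,u}(x)$ are independent and centered. For $u\le t$, their conditional $L^p$ norms are at most $2\nu(t)(1+uq_v)^\alpha$. So

$$\|M_{k,u}(x)\|_p\lesssim\nu(t)\big(2^{mk/2}+u^\alpha\|S_k(2\alpha,x)\|_{p/2}^{1/2}\big). \tag{8}$$

It remains to show that $\nu$ is bounded. Since $2\alpha>\beta$, Lemma 11 in the Appendix allows us to fix $k$, and then $u_0$, so that (8) gives $\|M_{k,u}(x)\|_p\le\frac12\nu(t)(1+u)^\alpha$ for $u_0\le u\le t$. For this fixed $k$, Proposition 7 and (7) bound $G_{k,u}$ and $D_{k,u}$ in $L^p$ by $c(1+u)^\alpha$. Therefore $\nu(t)\le\nu(u_0)+2c+\nu(t)/2$. ∎

From now on $T\ge2$ is a power of two, and $k=\lfloor\delta\log_2T\rfloor$ with $0<\delta\le\alpha/(2d)$.

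**Lemma 9.** *For every $p$ there is $c>0$ such that*

$$\Big\|\sup_{T\le t\le2T}\|F_t-G_{k,t}\|\Big\|_p\lesssim T^{\alpha-c}.$$

*Proof.* We first reduce to integer times. If $t$ changes by at most one, then $R(t,x)$ and $t^z$ change by $O(1)$. As $P_t$ is monotone in $t$, the reduction costs $O(2^{mk}+\sum_z\|Z_z\|)$.

Next we reduce to the net $(T^{-\ell}\mathbb Z\cap[0,1])^s$, where $\ell\ge8$ is an integer. On the event $\Omega(k,T^{-\ell})$ of Lemma 12, every $x$ is within $T^{-\ell}$ of a net point $x'$ such that $\mathbb T_k(x')=\mathbb T_k(x)$ and $P_t(x')=P_t(x)$ for all $t\le2T$. Each $q_v$ is at most the length of any side of its cell. So (3) and the Hölder continuity of $(q_vH(x_v))^z$, noted in Section 4, give

$$|G_{k,t}(x)-G_{k,t}(x')|\lesssim2^{mk}\big(T^{2-\ell}+T^{1-\ell\alpha/2}\big).$$

The change in $\sum_zK_zt^zZ_z$ is controlled by Proposition 6.

Outside $\Omega(k,T^{-\ell})$ we bound the supremum by $N_{2T}+O(T2^{mk}+T\sum_z\|Z_z\|)$, which is $O(T^2)$ in $L^{2p}$. This exceptional event has probability $O(T^{2d\delta-\ell/8})$. For $\ell$ large, all the errors made in passing to the net are therefore $O(1)$ in $L^p$.

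There remain $O(T^{s\ell+1})$ pairs $(t,x)$. Take $A$ with $A\delta\ge s\ell+2$, and take $p'\ge p$ large. By (7) and Lemmas 8 and 11, the maximum of $|M_{k,t}(x)+D_{k,t}(x)|$ over these pairs has $L^{p'}$ norm at most a constant times

$$T^{(s\ell+1)/p'}\big(2^{dk}+T^\alpha e^{-Ak/p'}\big)\lesssim T^{(s\ell+1)/p'+\alpha/2}+T^{\alpha-1/p'} .$$

This proves the lemma. ∎

*Proof of Theorem 2.* Let $\Omega_T=\Omega(k,2T^{-\varepsilon})$ be the event of Lemma 12, so that $\mathbf P(\Omega_T^c)\lesssim T^{2d\delta-\varepsilon/8}$.

Work on $\Omega_T$. For each $x$ and $j$ there is at most one edge $e_j$ in direction $j$, of depth at most $k$, such that $x_j$ is within $T^{-\varepsilon}$ of $c_{e_j}$ on the side given by its sign. (A value $x_j=c_e<1$ counts as being on the $+$ side.) Let $I(x)$ be the set of directions for which $e_j$ exists.

If $v\in\mathbb T_k(x)$ does not lean on such an edge $e_j$, then $\eta(x_{v,j})^2\ge T^{-\varepsilon}/2$. Proposition 7 therefore gives, for $T\le t\le2T$,

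$$G_{k,t}(x)=\sum_{j\in I(x)}\ \sum_{\substack{v\in\mathbb T_k(x)\\ \text{leaning on }e_j}}\tilde R\big(tq_vH_j(x_v),x_{v,j}\big)+O\big(T^{\alpha+m\delta-\varepsilon/2}\big). \tag{9}$$

The weights $(q_vH_j(x_v))^\alpha$ of the terms in the inner sum add up to $Y_{e_j,k}(x)$.

*Moments.* Outside $\Omega_T$ we still have $\|G_{k,t}\|\lesssim T^{\alpha+m\delta}$. So in all cases

$$T^{-\alpha}\sup_{T\le t\le2T}\|G_{k,t}\|\lesssim\Lambda^\circ+T^{m\delta}\big(T^{-\varepsilon/2}+\mathbf 1_{\Omega_T^c}\big).$$

Given $p$, choose $\delta$ so small that the last term is $O(T^{-c})$ in $L^p$ for some $c>0$. Using Lemma 9 and summing over $T$, we obtain

$$\sup_{t\ge0}\,(1+t)^{-\alpha}\|F_t\|\in L^p\qquad\text{for every }p. \tag{10}$$

*Almost sure convergence.* Fix the $\delta$ chosen for $p=2$. By the Borel–Cantelli lemma, almost surely $\Omega_T$ holds for all large $T$, and $\|F_t-G_{k,t}\|=o(t^\alpha)$.

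Let $\gamma>0$. By Proposition 7 there is $c_\gamma$ such that, for all $u\ge0$, $y\in[0,1]$ and $\iota\in\{0,1\}$,

$$|\tilde R(u,y)|\le(K_*+\gamma)u^\alpha+c_\gamma,\qquad |\tilde R(u,\iota)-K_*u^\alpha|\le\gamma u^\alpha+c_\gamma . \tag{11}$$

Since $2^{mk}=o(t^\alpha)$, the first bound and (9) give, uniformly in $x$,

$$t^{-\alpha}|G_{k,t}(x)|\le(K_*+\gamma)\sum_{j\in I(x)}Y_{e_j,k}(x)+o(1)\le(K_*+\gamma)\Lambda+o(1).$$

The last step uses the uniform convergence $Y_{e,k}\to Y_e$, equicontinuity and (6).

For the lower bound, fix edges $e_1,\dots,e_s$. For each large $t$, let $x$ tend to $(c_{e_1},\dots,c_{e_s})$ from the sides given by the signs. In (9), each $x_{v,j}$ then tends to $0$ or $1$. By the continuity of $\tilde R$ and the second bound in (11),

$$t^{-\alpha}\|G_{k,t}\|\ge(K_*-\gamma)\sum_jY_{e_j}(c_{e_1},\dots,c_{e_s})-o(1).$$

Hence $t^{-\alpha}\|F_t\|\to K_*\Lambda$ almost surely.

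*Fixed $n$.* We have $C_n=P_{\tau_n}$, and $|\tau_n^z-n^z|\lesssim n^{\beta-1}|\tau_n-n|$ for $z\in\Sigma$. Also $\|\tau_n-n\|_p\lesssim\sqrt n$ for every $p$, and $\beta-1/2<\beta/2<\alpha$. So $C_n-\sum_zK_zn^zZ_z$ differs from $F_{\tau_n}$ by $o(n^\alpha)$, uniformly, almost surely and in every $L^p$. This gives the almost sure convergence, and (10) gives the uniform integrability needed for convergence in $L^p$. ∎

We record a by-product. On the face $\{x_1=0\}$ all the $Z_z$ vanish, and only the term $j=1$ survives in Proposition 7. So Lemma 9 and (11) show that, almost surely,

$$n^{-\alpha}C_n\to K_*W^{1,0}\qquad\text{uniformly on }\{x_1=0\}. \tag{12}$$

## 4. The limit processes

Cut $[0,1]$ at a uniform point $U$. Let $L$ be the length of the piece containing $y$, and let $y'$ be the relative position of $y$ in that piece. Define

$$\mathcal T_zf(y)=\mathbf E[L^zf(y')]=\int_y^1u^zf\Big(\frac yu\Big)du+\int_0^y(1-u)^zf\Big(\frac{y-u}{1-u}\Big)du .$$

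For $0<y<1$, the ratio $(L\eta(y')/\eta(y))^2$ equals $(U-y)/(1-y)$ if $U>y$, and $(y-U)/y$ otherwise. It is therefore uniform on $[0,1]$. This proves the first of the following identities, and the other two are immediate:

$$\mathcal T_z\eta^z=\frac2{z+2}\eta^z,\qquad\int_0^1\mathcal T_zf=\frac2{z+2}\int_0^1f,\qquad\mathcal T_zf(\iota)=\frac{f(\iota)}{z+1}\quad(\iota=0,1). \tag{13}$$

The coordinates of the first point are independent, so

$$\mathbf E\Big[\sum_{v\in\mathbb T_1(x)}q_v^zf(x_v)\Big]=A_zf(x),\qquad A_z=\Big(\frac2{z+1}\Big)^m\mathcal T_z^{\otimes s}. \tag{14}$$

In particular $A_zH^z=\lambda(z)H^z$, and $A_\alpha H_j^\alpha=\lambda_*(\alpha)H_j^\alpha$ on the face $\{x_j=\iota\}$.

*Proof of Proposition 6.* Let $(V_k)$ be one of the sequences in question. By (14), $V_{k+1}(x)-V_k(x)$ is a sum over $v\in\mathbb T_k(x)$ of terms that, given $\mathcal F_k$, are independent, centered and $O(q_v^\alpha)$. By Lemma 11, for any $A$ and all large $p$,

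$$\mathbf E|V_{k+1}(x)-V_k(x)|^p\lesssim\mathbf E[S_k(2\alpha,x)^{p/2}]\lesssim e^{-Ak}.$$

The contribution of a cell with sides $[l_i,r_i)$ to $V_k$ is a constant of modulus at most one, times a product of factors

$$\big((x_i-l_i)_+(r_i-x_i)_+\big)^{z/2},$$

with $z=\alpha$ for the face martingales. These factors are $(\alpha/2)$-Hölder, uniformly over cells. Hence $V_k$ is $(\alpha/2)$-Hölder with constant $O(2^{dk})$.

Choose $\ell$ with $2^de^{-\ell\alpha/2}\le e^{-1}$. A net of mesh $e^{-\ell k}$ gives

$$\|V_{k+1}-V_k\|_p^p\lesssim e^{(s\ell-A)k}+e^{-pk}.$$

Take $A>s\ell$. The increments are then exponentially small in every $L^p$. This proves the convergence, the value of the mean and the moment bounds.

The modulus of continuity of $Z_z$ at scale $\xi$ is at most $2\|Z_z-Z_{z,k}\|+O(2^{dk}\xi^{\alpha/2})$. Taking $k$ to be a small multiple of $\log(1/\xi)$ gives the stated bound.

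Finally, let $\bar W$ be the integral of $W^{j,\iota}$ over its face (its value, if $s=1$). It has positive mean, and it is a combination with positive coefficients of $2^{d-1}\ge2$ independent copies of itself. So $\mathbf P(\bar W=0)=\mathbf P(\bar W=0)^{2^{d-1}}$, which forces $\mathbf P(\bar W=0)=0$. ∎

## 5. Uniform expansion of the mean

This section proves Proposition 7. Throughout, $\sigma=\Re z$.

### 5.1. One coordinate

Let $\Pi_zf=\eta^zB(z)^{-1}\int_0^1f$ and $\mathcal N_{z,k}=\mathcal T_z^k(1-\Pi_z)$. By (13),

$$\mathcal T_z^k=\Big(\frac2{z+2}\Big)^k\Pi_z+\mathcal N_{z,k}. \tag{15}$$

Stirling's formula gives $|B(z)|^{-1}\lesssim(1+|z|)^{1/2}$ for $0<\sigma\le1$.

**Lemma 10.** *For $0<\sigma\le1$, $k\ge0$ and bounded measurable $f$,*

$$|\mathcal N_{z,k}f(y)|\lesssim(1+|z|)^2\,\|f\|\,\min\Big\{\frac1{(\sigma+1)^k},\ \frac1{\eta(y)}\Big(\frac2{\sigma+3}\Big)^k\Big\}.$$

*Proof.* The cases $k=0$ and $y\in\{0,1\}$ are immediate. Let $f_k=\mathcal N_{z,k}f$ and $g_k(y)=\int_0^yf_k$. Each $f_k$ has integral zero, so $g_k$ vanishes at $0$ and $1$. Integrating the definition of $\mathcal T_z$ then gives $g_{k+1}=\mathcal T_{z+1}g_k$. Also $|g_0(y)|\le2\|f_0\|\,y(1-y)$.

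For $w(y)=y(1-y)^\sigma$, a direct integration gives

$$\mathcal T_{\sigma+1}w(y)=w(y)\Big(\frac{1-y}{\sigma+1}+\frac y2\Big)\le\frac{w(y)}{\sigma+1}.$$

The function $y(1-y)$ is bounded by each of $w(y)$, $w(1-y)$ and $\eta(y)^{\sigma+1}$. Since $\mathcal T_{\sigma+1}$ is a positive operator, we deduce using (13) that

$$|g_k(y)|\le2\|f_0\|\min\Big\{\frac{\min(y,1-y)}{(\sigma+1)^k},\ \Big(\frac2{\sigma+3}\Big)^k\eta(y)\Big\}.$$

To return from $g_k$ to $f_{k+1}=\mathcal T_zf_k$, substitute and integrate by parts:

$$\int_y^1u^zf_k\Big(\frac yu\Big)du=-\frac{g_k(y)}y+(z+2)\,y^{z+1}\int_y^1u^{-z-3}g_k(u)\,du .$$

If $|g_k(u)|\le au^\theta$ with $\theta\in\{\frac12,1\}$, the right-hand side has modulus at most $a(1+|z+2|)y^{\theta-1}$. The other half of $\mathcal T_z$ is symmetric. Since $\|f_0\|\lesssim(1+|z|)^{1/2}\|f\|$, the lemma follows. ∎

In particular, as $1/(\sigma+1)\le2/(\sigma+2)$,

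$$\mathbf E[S_k(\sigma,x)]=A_\sigma^k1(x)\lesssim\lambda(\sigma)^k\qquad(0<\sigma\le1). \tag{16}$$

### 5.2. The Mellin transform

Let $\mathcal Af(t,x)=\mathbf E\sum_{v\in\mathbb T_1(x)}f(tq_v,x_v)$. Conditioning on the first point gives

$$\partial_t\mu+\mu=1+\mathcal A\mu. \tag{17}$$

Thus $\phi:=\mu-\mathcal A\mu=1-\partial_t\mu$ is continuous, and $0\le\phi\le\min(1,t)$. By (16), $\mathcal A^k\mu\lesssim t\lambda(1)^k\to0$, so $\mu=\sum_{k\ge0}\mathcal A^k\phi$.

Write $\hat f(z,x)=\int_0^\infty t^{-z-1}f(t,x)\,dt$, so that $\widehat{\mathcal Af}=A_z\hat f$. The function $\hat\phi$ is analytic for $0<\sigma<1$ and bounded on closed substrips. Put $N=2s+2$ and $\chi=A_z^N\hat\phi$. Since $m\ge1$, we have $\|\chi(z,\cdot)\|\lesssim(1+|z|)^{-N}$ on these substrips. This decay justifies the inversions and contour shifts below.

Fix $\sigma_1\in(\beta,1)$. Choose $\varepsilon<\min(\alpha,\beta-\alpha)$ so small that the following two conditions hold.

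- In the half-plane $\sigma\ge\alpha-\varepsilon$, the only roots of $\lambda=1$ are those in $\Sigma$, and the only root of $\lambda_*=1$ is $\alpha$.
- On $[\alpha-\varepsilon,\sigma_1]$,

$$\lambda_*(\sigma)\,\frac{\sigma+2}{2\sigma+2}<1\qquad\text{and}\qquad\lambda_*(\sigma)\,\frac{2\sigma+2}{\sigma+3}<1. \tag{18}$$

The terms $\mathcal A^k\phi$ with $k<N$ are $O(\min(1,t))$. Hence

$$\mu(t,x)=\frac1{2\pi i}\int_{\Re z=\sigma_1}t^z\sum_{k\ge0}A_z^k\chi(z,\cdot)(x)\,dz+O(t^{\alpha-\varepsilon}).$$

Insert (15) in each coordinate, and let $I$ be the set of coordinates in which the term $\mathcal N_{z,k}$ is chosen.

*The case $I=\emptyset$.* The integrand is

$$\frac{(tH(x))^z\,B(z)^{-s}\int\chi(z,x')\,dx'}{1-\lambda(z)}.$$

Moving the line to $\Re z=\alpha-\varepsilon$ gives $\sum_{z\in\Sigma}K_z(tH(x))^z+O(t^{\alpha-\varepsilon})$, where

$$K_z=-\frac1{\lambda'(z)B(z)^s}\int\hat\phi(z,x')\,dx'. \tag{19}$$

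Section 5.4 shows that this agrees with (2).

*The case $|I|\ge2$.* By Lemma 10 and the first inequality in (18), the series converges geometrically on $\alpha-\varepsilon\le\sigma\le\sigma_1$. These terms are $O(t^{\alpha-\varepsilon})$.

*The case $I=\{j\}$.* Let $c(z)=(z+1)\lambda_*(z)$. Let $\psi(z,y)$ be $B(z)^{1-s}$ times the integral of $\chi(z,x)$ over all coordinates but the $j$th, which is set to $y$. By symmetry, $\psi$ does not depend on $j$. The term is $\tilde R(tH_j(x),x_j)$, where

$$\tilde R(t,y)=t^\alpha r(t,y)=\frac1{2\pi i}\int_{\Re z=\alpha+\varepsilon}t^z\sum_{k\ge0}c(z)^k\,\mathcal N_{z,k}\psi(z,\cdot)(y)\,dz. \tag{20}$$

By the first bound in Lemma 10, the series converges uniformly in $y$ when $\sigma>\alpha$. So $\tilde R$ is continuous. It is also real and invariant under $y\mapsto1-y$. For $0<y<1$, the second bound in Lemma 10 and (18) allow us to move the line to $\alpha-\varepsilon$. Hence

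$$|r(t,y)|\lesssim\min\{t^\varepsilon,\ t^{-\varepsilon}/\eta(y)\}\le\eta(y)^{-1/2}. \tag{21}$$

At $y=0$ the integrand in (20) is $t^z\psi(z,0)/(1-\lambda_*(z))$. Therefore $r(t,0)=K_*+O(t^{-\varepsilon})$, where

$$K_*=-\frac1{\lambda_*'(\alpha)B(\alpha)^{s-1}}\int\hat\phi\big(\alpha,(0,x')\big)\,dx'. \tag{22}$$

The function $\phi$ is continuous and nonnegative. It does not vanish identically on $\{x_1=0\}$, because $\mu=\sum_k\mathcal A^k\phi$ does not. So $K>0$ and $K_*>0$.

### 5.3. Behavior near the edge

It remains to show that $r$ is bounded and that $\limsup_{t\to\infty}\|r(t,\cdot)\|\le K_*$. By symmetry we may assume $y\le1/2$.

Let $t^\alpha f(t,y)$ be the term $k=0$ of (20). Then $f$ is continuous and $|f(t,y)|\lesssim\min(t,1/t)^\varepsilon$. Consequently

$$|f(t,y)-f(t,0)|\le\omega(y)\min(t,1/t)^{\varepsilon/2} \tag{23}$$

for some nondecreasing $\omega$ with $\omega(0+)=0$.

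We have $c(z)=2^m\mathbf E[V^z]$, where $V$ is a product of $m$ uniform variables and $s-1$ square roots of uniform variables, all independent. Let $V^*$ have the law of $V$ biased by $V^\alpha$, and let it be independent of $(L,y')$. Since $c(\alpha)=\alpha+1$, formula (20) implies

$$r(t,y)=f(t,y)+(\alpha+1)\,\mathbf E[L^\alpha r(tV^*L,y')].$$

By (21), the cuts that fall to the left of $y$ contribute $O(\int_0^y(y-u)^{-1/4}du)$. Let $U^*$ be independent of $V^*$ with density $(\alpha+1)u^\alpha$ on $[0,1]$, and set $r(\cdot,y)=0$ for $y>1$. Then

$$r(t,y)=f(t,y)+\mathbf E[r(tV^*U^*,y/U^*)]+O(y^{3/4}). \tag{24}$$

At $y=0$ this holds with no error term.

Fix $\delta\le1/2$ and let $0<y\le\delta$. Using independent copies of $(V^*,U^*)$, put

$$t_k=t\prod_{i\le k}V_i^*U_i^*,\qquad y_k=y\Big/\prod_{i\le k}U_i^*,\qquad J=\min\{k:y_k>\delta\}.$$

We need three facts.

(a) The $\log y_k$, $k\ge1$, form a Poisson process of rate $\alpha+1$ started at $\log y$. So $\mathbf E\sum_{k<J}y_k^{3/4}\lesssim\delta^{3/4}$, and $y_J$ has the law of $\delta/U^*$, whatever the value of $y$.

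(b) The $-\log t_k$ form a renewal process. So $\mathbf E\sum_k\min(t_k,1/t_k)^{\varepsilon/2}\lesssim1$.

(c) As $t\to\infty$, $|\log t_J|\to\infty$ in probability, uniformly in $y$. Indeed, $J$ is independent of the $V_i^*$, so for all $A$ and $n$,

$$\mathbf P(|\log t_J|\le A)\le\mathbf P(\log t_n\le A)+\sup_a\mathbf P\Big(\sum_{i\le n}\log V_i^*\in[a,a+2A]\Big).$$

The last term is small for large $n$, by the central limit theorem. For fixed $n$, the first term tends to zero as $t\to\infty$.

Since $|r(t_k,\cdot)|\lesssim t^\varepsilon$ for all $k$, we may iterate (24) up to time $J$. This gives

$$r(t,y)=\mathbf E\sum_{k<J}f(t_k,y_k)+\mathbf E[r(t_J,y_J)]+O(\delta^{3/4}),$$

$$r(t,0)=\mathbf E\sum_{k<J}f(t_k,0)+\mathbf E[r(t_J,0)].$$

First take $\delta=1/2$. By (a), (b), (21) and the integrability of $\eta^{-1/2}$, the first formula shows that $r$ is bounded. With (21), this proves part 1 of Proposition 7.

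Now let $\delta$ be arbitrary and let $t\to\infty$. By (a), (c) and (21), $\mathbf E[r(t_J,y_J)]\to0$. The function $r(u,0)$ tends to $0$ as $u\to0$ and to $K_*$ as $u\to\infty$. So (c) also gives $\mathbf E[r(t_J,0)]=K_*\mathbf P(t_J>1)+o(1)$. Subtracting the two formulas and using (23) and (b), we find that, uniformly in $0<y\le\delta$,

$$r(t,y)=K_*\,\mathbf P(t_J\le1)+O\big(\omega(\delta)+\delta^{3/4}\big)+o(1).$$

On $[\delta,1/2]$, $r(t,\cdot)\to0$ uniformly by (21). Letting $\delta\to0$ proves part 2.

### 5.4. The constants

The calculation is of the kind carried out in [6]. The function $\bar\mu(t)=\int\mu(t,x)\,dx$ is entire, being the Poisson transform of a sequence bounded by $n$. Integrate (17) over $x$ and compare Taylor coefficients. This gives

$$\bar\mu(t)=\sum_{k\ge1}(-1)^{k-1}\pi(k)\frac{t^k}{k!},\qquad\pi(k)=\prod_{l=1}^{k-1}(1-\lambda(l)).$$

The coefficients are interpolated by

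$$\pi(z)=\frac{2^s}{\Gamma(z+1)^m\Gamma(z+2)^s}\prod_{w:\,\lambda(w)=1}\frac{\Gamma(z-w)}{\Gamma(1-w)} .$$

The roots $w$ sum to $-(m+2s)$, so $\pi$ is analytic and bounded on $\sigma\ge\sigma_1$. Closing the contour to the right shows that $\bar\mu$ is the inverse Mellin transform of $\Gamma(1-z)\pi(z)/z$ along $\sigma=\sigma_1$. Hence

$$\int\hat\phi(z,x)\,dx=(1-\lambda(z))\,\frac{\Gamma(1-z)\pi(z)}z .$$

By (19), $K_zB(z)^s$ is the residue of $\Gamma(1-z)\pi(z)/z$ at the root $z$, which is (2). The factors $\Gamma(z-w)$ in (2) are finite, since $|\lambda(z+n)|<1$ for integers $n\ge1$.

The same calculation applied to the integral of $\mu$ over $\{x_1=0\}$, with $\lambda_*$ in place of $\lambda$, evaluates (22). This completes the proof of Proposition 7. ∎

## 6. Rate and moments: Proofs of Theorem 3, Proposition 4 and Corollary 5

*Proof of Theorem 3.* The upper bounds follow from Theorem 2. By Fatou's lemma, it suffices to prove the lower bound almost surely. If $\rho=\alpha$, it follows from (12), because $Z$ vanishes on $\{x_1=0\}$.

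Suppose that $\rho>\alpha$. On a vertical line in the right half-plane, $|\lambda|$ decreases strictly with $|\Im z|$. So exactly two roots $z,\bar z$ have real part $\rho$, and

$$\|C_n-Kn^\beta Z\|=2\|\Re(K_zn^zZ_z)\|+o(n^\rho).$$

Since $K_z\ne0$, it suffices to show that, almost surely, the values of $Z_z$ do not lie on one real line through the origin.

Let $\bar Z=\int Z_z$. By (4), $\bar Z$ is a linear combination of $2^d$ independent copies of itself. The coefficients are functions of the first point $(u_1,\dots,u_d)$. They are the tensor products of the pairs $(u_j^{z+1},(1-u_j)^{z+1})$ for $j\le s$ and $(u_j^z,(1-u_j)^z)$ for $j>s$. These functions are real-analytic and linearly independent, so a nontrivial combination vanishes only on a null set. Thus $\mathbf P(\bar Z=0)=\mathbf P(\bar Z=0)^{2^d}$. As $\mathbf E[\bar Z]=B(z)^s\ne0$, we get $\bar Z\ne0$ almost surely.

The integrals of $Z_z$ over $\{x_1<u_1\}$ and $\{x_1\ge u_1\}$ have the form $u_1^{z+1}\zeta_0$ and $(1-u_1)^{z+1}\zeta_1$. Here $(\zeta_0,\zeta_1)$ is independent of $u_1$, and both entries are almost surely nonzero by the same argument. Since $\Im z\neq0$, the ratio of the two integrals is almost surely not real. This proves the lower bound.

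We turn to the threshold. For $z$ in the first quadrant, let $\theta_1=\arg(z+1)$, $\theta_2=\arg(z+2)$ and $g(\theta)=-\log\cos\theta$. Then

$$\log|\lambda(z)|=\log\lambda(\Re z)-mg(\theta_1)-sg(\theta_2).$$

Also $\lambda(\alpha)=2(\alpha+1)/(\alpha+2)$, and $\alpha+1\le2^{1-1/d}$ with equality when $s=1$.

A root in $\Sigma$ with $\Im z>0$ satisfies $m\theta_1+s\theta_2\ge2\pi$. Since $g(\theta)\ge\theta^2/2$, the Cauchy–Schwarz inequality gives $\log\lambda(\alpha)\ge2\pi^2/d$. For $d\le69$ this is impossible, because $\log\lambda(\alpha)<0.2844$ and $2\pi^2/d>0.2860$.

Now let $s=1$ and $d\ge70$. On the curve $m\theta_1+\theta_2=2\pi$, parametrized by $\Re z\in[\alpha,\beta]$, the function $\lambda$ is positive. It is less than one at $\Re z=\beta$. At $\Re z=\alpha$, the concavity of $\arctan$ gives

$$\theta_1\ge\theta_2\ge\frac{\alpha+1}{\alpha+2}\,\theta_1\ge0.66\,\theta_1,$$

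so $\theta_1\le2\pi/69.66$. As $g(\theta)/\theta$ is increasing,

$$mg(\theta_1)+g(\theta_2)\le2\pi g(\theta_1)/\theta_1<0.2838<0.2843<\log\lambda(\alpha).$$

Thus $\lambda>1$ at that end of the curve, and the curve contains a nonreal root with real part greater than $\alpha$. ∎

*Proof of Proposition 4.* Let $Z'$ be another solution. Iterating the equation $k$ times, $Z'$ has the law of $\sum_{v\in\mathbb T_k(x)}q_v^\beta Z'^{\,v}(x_v)$, with independent copies $Z'^{\,v}$. At each $x$, this sum differs from $Z_{\beta,k}(x)$ by a variable whose second moment is $O(\mathbf E[S_k(2\beta,x)])$, which tends to zero. So $Z'$ and $Z$ have the same finite-dimensional distributions.

For $x$ in the open cube, the observation preceding (13) shows that the weights $q_vH(x_v)/H(x)$, $v\in\mathbb T_1(x)$, are distributed as $\sqrt{U_1\cdots U_s}\,V_i$, $i\le2^m$. Here the $U_j$ are uniform, the $V_i$ are the volumes of the boxes into which a uniform point cuts $[0,1]^m$, and the $U_j$ and this point are independent. This law does not depend on $x$. By induction on $k$, neither does the law of $Z_{\beta,k}(x)/H(x)^\beta$. Its limit $\Psi$ satisfies

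$$\Psi\stackrel d=(U_1\cdots U_s)^{\beta/2}\sum_iV_i^\beta\,\Psi_i$$

with independent copies $\Psi_i$. The second moment follows from $\mathbf E\sum_iV_i^{2\beta}=a^m$ and $\mathbf E(\sum_iV_i^\beta)^2=(a+2B(2\beta))^m$. ∎

Corollary 5 is immediate from Theorem 3 and Proposition 4.

## 7. Partial match queries in random $k$-d trees

In a $k$-d tree, a point splits its cell in one coordinate only, and the $d$ coordinates are used cyclically along each branch. Fix any order of the coordinates, and let any $s$ of them be specified.

**Theorem 13.** *Theorems 1 and 2 hold for $k$-d trees with the same $\alpha$, $\beta$ and $\Sigma$, and with limit processes built from the $k$-d tree. The constants $K_z$ are given by (19), and $K_\beta>0$. The limit $K_*\Lambda$ is replaced by*

$$\sup_{e_1,\dots,e_s}\ \sum_{j\le s}K_{*,j}\,Y_{e_j}(c_{e_1},\dots,c_{e_s})$$

*for some constants $K_{*,j}>0$. In particular, the uniform error has exact order $n^\alpha$ when $d\le69$.*

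*Proof.* Regard $d$ consecutive levels as one generation. Each node then has $2^d$ children, of which every query meets $2^m$. The cell of each child has the same law as in a quadtree, and the subtrees are independent copies of the whole tree.

The joint law of sibling cells is different, but it was not used in Sections 3–5 or in the Appendix. In particular, the operators $A_z$ and $\mathcal A$ are unchanged. In (7) and Lemma 12, the sums over earlier nodes now run over the binary nodes above generation $k$, and the bounds are the same.

Two points need a change. The first is (17). Let $\mu_i$ be the mean when the root makes the $i$th cut of the cycle, so that $\mu_1=\mu_{d+1}=\mu$. Let $\mathcal A_i$ be the analogue of $\mathcal A$ for that single cut. Then

$$\phi_i:=\mu_i-\mathcal A_i\mu_{i+1}=1-\partial_t\mu_i\in[0,\min(1,t)],$$

and $\mathcal A=\mathcal A_1\cdots\mathcal A_d$. Hence

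$$\phi=\mu-\mathcal A\mu=\sum_{i=1}^d\mathcal A_1\cdots\mathcal A_{i-1}\phi_i$$

is continuous, nonnegative and $O(\min(1,t))$. Sections 5.2 and 5.3 use no other property of (17).

The second point is that the specified coordinates are no longer exchangeable. So $\psi$, $r$ and the constant (22) depend on the direction $j$. Using (11) separately in each direction gives the stated limit. ∎

We do not claim that the constants $K_z$ of the nonreal roots are nonzero for $k$-d trees.

## Appendix. Two geometric estimates

**Lemma 11.** *Let $\sigma>\beta$ and $A>0$. For all sufficiently large $p$,*

$$\sup_x\mathbf E[S_k(\sigma,x)^p]\lesssim e^{-Ak}.$$

*In particular, $\sup_x\|S_k(\sigma,x)\|_p\to0$ as $k\to\infty$ for every $p$.*

*Proof.* We first show that $\sup_{k,x}\mathbf E[S_k(\beta,x)^p]<\infty$, by induction on the integer $p$. The case $p=1$ is (16).

For $p\ge2$, expand the power as a sum over $p$-tuples of nodes, and group the tuples by their last common ancestor $u$. If $|u|<k$, the nodes of the tuple do not all descend from the same child of $u$. Since the subtrees are independent, the conditional expectation of the group involves only moments of order less than $p$, and is $O(q_u^{p\beta})$. If $|u|=k$, the group contributes exactly $q_u^{p\beta}$. By (16),

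$$\mathbf E[S_k(\beta,x)^p]\lesssim\sum_{l\le k}\mathbf E[S_l(p\beta,x)]\lesssim\sum_{l\ge0}\lambda(\min(2\beta,1))^l<\infty .$$

Next, $S_k(\sigma,x)\le S_k(\beta,x)\max_{|v|=k}q_v^{\sigma-\beta}$, and $\mathbf E\sum_{|v|=k}q_v^a=(2/(a+1))^{dk}$ for $a>0$. The Cauchy–Schwarz inequality gives

$$\mathbf E[S_k(\sigma,x)^p]\lesssim\Big(\frac2{2p(\sigma-\beta)+1}\Big)^{dk/2},$$

which proves the lemma. ∎

**Lemma 12.** *For $0<\xi<1$, let $\Omega(k,\xi)$ be the event that the following hold at time $\xi^{-1/4}$:*

- *all nodes of depth less than $k$ have been split;*
- *for each $j$, the numbers $0$, $1$ and the $j$th coordinates of the points present are more than $\xi$ apart.*

*Then $\mathbf P(\Omega(k,\xi)^c)\lesssim4^{dk}\xi^{1/8}$.*

*Proof.* For $|v|=k$, the time $b_v$ is the sum of $E_u/q_u$ over the strict ancestors $u$ of $v$. Since $\mathbf E[q_u^{-1/2}]=2^{d|u|}$, we get $\mathbf E[b_v^{1/2}]\le2^{dk}$. By Markov's inequality and a union bound, the first condition fails with probability at most $4^{dk}\xi^{1/8}$.

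The expected number of pairs violating the second condition is $O(\xi^{-1/2}\cdot\xi)$. ∎
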